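\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\om}{\omega}

\title[Small integer group determinants]{A short route to the integer group determinants for small groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pinner and Smyth's classification of the integer group determinants for the groups of order at most 14.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The \emph{group determinant} of $F=\sum a_g g\in\Z[G]$ is $M(F)=\det(a_{gh^{-1}})_{g,h\in G}$. A problem going back to Taussky-Todd asks for the set
\[ \cS(G)=\{M(F): F\in\Z[G]\}. \]
Frobenius' formula
\[ M(F)=\prod_\rho \det\rho(F)^{\deg\rho}, \]
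a product over the irreducible representations of $G$, shows that this set is closed under multiplication. It always contains $0$. Below, $n$ is a nonzero integer, $\nu_p$ is the $p$-adic valuation, and we write
\[ n=2^\alpha3^\beta m,\qquad \gcd(m,6)=1. \]

Let $p$ be an odd prime. Laquer \cite{La}, Newman \cite{N1,N2} and Kaiblinger \cite{Ka} proved that
\begin{gather*}
\cS(\Z_p)=\{k:\nu_p(k)\ne1\},\qquad \cS(\Z_{2p})=\{k:\nu_2(k)\neq1,\ \nu_p(k)\ne1\},\\
\cS(\Z_9)=\{k:\nu_3(k)\ne1,2\},
\end{gather*}
and that $\cS(\Z_2)$, $\cS(\Z_4)$, $\cS(\Z_8)$ consist of the odd integers and the multiples of $4$, $16$, $32$ respectively. With
\[ T=(1+4\Z)\cup16(1+2\Z)\cup64\Z, \]
Boerkoel and Pinner \cite{BP} obtained
\begin{align*}
\cS(\Z_2^2)&=T, & \cS(D_{2p})&=\{k:\nu_2(k)\ne1,\ \nu_p(k)\ne1,2\},\\
\cS(D_8)&=(1+4\Z)\cup2^8\Z, & \cS(D_{12})&=\{k\in T:\nu_3(k)\ne1,2\}.
\end{align*}
Eight nontrivial groups of order at most 14 are missing from these lists:
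\[ \Z_2^3,\quad \Z_4\times\Z_2,\quad Q_8,\quad A_4,\quad Q_{12},\quad \Z_6\times\Z_2,\quad \Z_{12},\quad \Z_3\times\Z_3. \]
Pinner and Smyth \cite{PS} completed the classification by settling these eight. Their theorems are stated in Sections \ref{s8}--\ref{s9}, and we reprove all of them in full, without using the results just quoted.

Most of the work in \cite{PS} lies in order 12. It involves several normal forms for elements of cyclotomic rings, and dozens of families of polynomials. We avoid writing down the polynomials. The determinant splits into a rational factor and an Eisenstein factor, tied only by a congruence modulo $\sqrt{-3}$. The nonzero residues are $\pm1$, and sign changes that preserve the determinant remove most of this tie. For $\Z_6\times\Z_2$ the result is the single formula \eqref{closed}. The groups $Q_{12}$ and $\Z_{12}$ share one table of values, and one congruence explains both exceptional cases for $\Z_{12}$.

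The splitting itself is well known: Lemma \ref{glue} is Rim's pullback square (see \cite[\S3]{Mi}). Such factorizations are used by Yamaguchi and Yamaguchi \cite{YY} and by Paudel and Pinner \cite{PP}. The closest work is that of Panraksa \cite{Pa}, who treats the abelian groups of order 24 using congruent rational--Eisenstein pairs together with computed obstruction groups. Our description \eqref{a4} of $\cS(A_4)$ is a case of a theorem of Ostergaard and Pinner \cite{OP}, for which we give a direct argument. From \cite{PS} we keep the steps that were already brief: the parity cases and the use of four squares in order 8, the restrictions for $Q_{12}$ and the use there of sums of two norms, and the divisibility by $3^6$ for $\Z_3\times\Z_3$. The idea of comparing two relative norms in Lemma \ref{primes} is also theirs.

Put $\om=e^{2\pi i/3}$. We take for granted the classical arithmetic of the principal ideal domains $\Z[i]$, $\Z[\om]$ and $\Z[\om,i]$ \cite[Chapters 2 and 11]{Wa}. We also use that every positive integer is a sum of four squares, and is of the form $x^2+y^2+3z^2+3w^2$ \cite{Ra,Di}.

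\section{Splitting the determinant}

Let $R=\Z[\om]$, with norm $N(A)=A\bar A$, and let $\theta=1+2\om=\sqrt{-3}$. The residues of $R$ modulo $\theta$ are $0,\pm1$, and $\bar A\equiv A$, $\om\equiv1\bmod\theta$. The residues modulo the prime $2$ are $0,1,\om,\om^2$, and $\bar A\equiv A^2\bmod2$. We call $A$ \emph{even} if $2\mid A$ and \emph{odd} otherwise. An odd element can be made $1\bmod2$ by multiplying it by a power of $\om$. This changes neither its norm nor its residue modulo $\theta$.

\begin{lemma}\label{glue}
Let $t\in G$ have order $q=2$ or $3$, and let $\zeta=-1$ or $\om$ accordingly. Write $F=\sum_j f_j(t)g_j$, where the $g_j$ represent the cosets of $\langle t\rangle$, and put $u=(f_j(1))_j$, $v=(f_j(\zeta))_j$. As $F$ runs through $\Z[G]$, the pair $(u,v)$ runs through all pairs of vectors over $\Z$ and $\Z[\zeta]$ with $u\equiv v\bmod(1-\zeta)$.
\end{lemma}

\begin{proof}
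The congruence is clearly necessary. Given such a pair, choose $f_j$ with $f_j(\zeta)=v_j$. Then $f_j(1)\equiv u_j\bmod q$, and adding a multiple of $1+\dots+t^{q-1}$ makes $f_j(1)=u_j$.
\end{proof}

The group determinants of $\Z_3$ and $\Z_2^2$ are the symmetric polynomials
\begin{align}
\Gamma(a,b,c)&=(a+b+c)(a+b\om+c\om^2)(a+b\om^2+c\om)=a^3+b^3+c^3-3abc,\notag\\
\Delta(u)&=\ell_0\ell_1\ell_2\ell_3=\sum_j u_j^4-2\sum_{j<k}u_j^2u_k^2+8u_0u_1u_2u_3,\label{delta}
\end{align}
where $\ell_0=u_0+u_1+u_2+u_3$ and $\ell_j=2(u_0+u_j)-\ell_0$ for $j=1,2,3$. We note that
\begin{equation}\label{values}
\Gamma(k\pm1,k,k)=3k\pm1,\quad \Gamma(k,k+1,k-1)=9k,\quad \Delta(k+e,k,k,k)=e^3(4k+e).
\end{equation}
Solving for the $u_j$ shows that, over $\Z$ or over $R$, the possible quadruples $(\ell_0,\ell_1,\ell_2,\ell_3)$ are those whose entries are congruent modulo $2$ and whose sum (which is $4u_0$) is divisible by $4$. We call these \emph{admissible}. We shall twice use the fact that
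\begin{equation}\label{prod}
x_0x_1x_2x_3\equiv1+x_0+x_1+x_2+x_3\bmod4\qquad\text{if all }x_j\equiv1\bmod2.
\end{equation}

\section{Groups of order 8}\label{s8}

\begin{theorem}\label{t8}
We have
\begin{align*}
\cS(\Z_2^3)&=(1+8\Z)\cup2^8(1+4\Z)\cup2^{12}\Z,\\
\cS(\Z_4\times\Z_2)&=(1+8\Z)\cup2^8\Z,\\
\cS(Q_8)&=(1+8\Z)\cup2^8\Z\cup\{(8k-3)p^2:k\in\Z,\ p\equiv3\bmod4\text{ prime}\}.
\end{align*}
\end{theorem}

\section{The alternating group $A_4$}

\begin{theorem}\label{tA4}
The integer $n$ lies in $\cS(A_4)$ if and only if $\beta\ne1$ and one of $n\equiv1\bmod4$, $\alpha=4$, $\alpha\ge8$ holds.
\end{theorem}

\section{Groups of order 12}\label{s12}

\begin{theorem}\label{tQ}
The integer $n$ lies in $\cS(Q_{12})$ if and only if $\alpha\ne1,2,3$ and $\beta\ne1,2$ and, when $\alpha=5$ and $\beta\in\{0,3,5\}$, it is divisible by a prime $p\equiv5\bmod12$ or by the square of a prime $p\equiv5\bmod6$.
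\end{theorem}

A prime $p\equiv1\bmod12$ equals $x^2+y^2$ with $y$ even, uniquely up to signs, and $3$ divides exactly one of $x,y$. As in \cite{PS}, we put $p$ in $\cP_1$ if $3\mid x$ and in $\cP_2$ if $3\mid y$. We call a prime \emph{special} if it is $5$ or $7\bmod12$ or lies in $\cP_1$.

\begin{theorem}\label{t62}
We have
\begin{equation}\label{closed}
\cS(\Z_6\times\Z_2)=\{U\,N(W):U\in T,\ W\in(1+4R)\cup16R,\ U\equiv W\bmod\theta\}.
\end{equation}
Explicitly, $n$ lies in this set if and only if $n\in T$, $\beta\ne1$, and one of the following holds:
\begin{enumerate}
\item[(i)] $n\equiv1\bmod3$ or $\beta\ge3$;
\item[(ii)] $\beta=2$ and $n$ has a prime factor $p\equiv7\bmod12$;
\item[(iii)] $n\equiv2\bmod3$ and $n$ is divisible by a prime in $\cP_1$, by the square of a prime $p\equiv5\bmod12$, or by a product of two primes $p_1,p_2\equiv7\bmod12$, possibly equal;
\item[(iv)] $\alpha=12$ or $\alpha\ge14$;
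\item[(v)] $\alpha\in\{8,10\}$, $\beta\in\{0,2\}$, and either $3^{\beta/2}m\equiv1\bmod4$ or $n$ has a prime factor $p\equiv7\bmod12$.
\end{enumerate}
\end{theorem}

Sorting (i)--(v) according to whether $\beta\geq3$, $\beta=2$ or $\beta=0$ gives the three lists in \cite{PS}.

\begin{theorem}\label{t12}
The integer $n$ lies in $\cS(\Z_{12})$ if and only if $\alpha\ne1,2,3$ and $\beta\ne1$ and, when $(\alpha,\beta)=(0,2)$ or $(5,0)$, it has a special prime factor.
\end{theorem}

\section{The group $\Z_3\times\Z_3$}\label{s9}

\begin{theorem}\label{t9}
We have $\cS(\Z_3\times\Z_3)=(\pm1+9\Z)\cup3^6\Z$.
\end{theorem}

\section{Proofs for Section \ref{s8}}

\begin{lemma}\label{klein}
Suppose that $u\in\Z^4$ has exactly $w$ odd entries.
\begin{enumerate}
\item[(a)] If $w=1$ then $\Delta(u)\equiv1\bmod8$. If $w=3$ then $\Delta(u)\equiv5\bmod8$.
\item[(b)] If $w=2$ then $64\mid\Delta(u)$. Every multiple of $64$ arises from some $u\equiv(1,1,0,0)\bmod2$.
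\item[(c)] If $w=0$ or $4$ then $2^8\mid\Delta(u)$ or $\Delta(u)\equiv16(-1)^{u_0}\bmod64$.
\end{enumerate}
In particular $\Delta(u)\in T$.
\end{lemma}

\begin{proof}
(a) By \eqref{delta}, $\Delta(u)\equiv w-w(w-1)\bmod8$.

(b) By symmetry we may take $u\equiv(1,1,0,0)\bmod2$. The $\ell_j$ are even and $\ell_0\equiv\ell_1\not\equiv\ell_2\equiv\ell_3\bmod4$, so $64\mid\Delta(u)$. Conversely $\Delta(k+3,k+1,k,k)=64(k+1)$, and we may move the two odd entries to the front.

(c) The $\ell_j/2$ are integers of the same parity, with sum $2u_0$. If they are even then $2^8\mid\Delta(u)$, and otherwise \eqref{prod} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t8}]
Each group has a central involution $t$ with quotient $\Z_2^2$. We apply Lemma \ref{glue} with coset representatives $1,x,y,xy$, where $x^2=t$ and $y^2=1$ in the case of $\Z_4\times\Z_2$. The determinants are then the numbers $n=\Delta(u)\Psi(v)$ with $u,v\in\Z^4$ and $u\equiv v\bmod2$, where the representations with $t\mapsto-1$ contribute
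\[
\Psi(v)=\begin{cases}\Delta(v)&\text{for }\Z_2^3,\\ s^2-4r^2&\text{for }\Z_4\times\Z_2,\\ s^2&\text{for }Q_8,\end{cases}
\qquad s=\sum_jv_j^2,\quad r=v_0v_2+v_1v_3.
\]
Let $w$ be the number of odd entries of $u$, and hence of $v$.

If $w=1$, both factors of $n$ are $1\bmod8$. If $w=3$, then $r$ is odd and $s\equiv3\bmod4$. For the abelian groups both factors are then $5\bmod8$, so $n\equiv1\bmod 8$. For $Q_8$ we get $n\equiv5\bmod8$, and $p^2\mid n$ for a prime factor $p\equiv3\bmod4$ of $s$.

If $w=2$, then $64\mid\Delta(u)$ and $4\mid\Psi(v)$, with $64\mid\Psi(v)$ for $\Z_2^3$. If $w=0$ or $4$, then $16$ divides both factors. For $\Z_2^3$, since $u_0\equiv v_0\bmod 2$, Lemma \ref{klein}(c) shows further that $2^{12}\mid n$ or $n\in2^8(1+4\Z)$.

Conversely, $u=(2k+1,2k,2k,2k)$ and $v=(1,0,0,0)$ give $8k+1$, while $u=(2k+2,2k,2k,2k)$ and $v=(2,0,0,0)$ give $2^8(4k+1)$. By Lemma \ref{klein}(b), $v=(3,1,0,0)$ gives all of $2^{12}\Z$ for $\Z_2^3$, and $v=(1,1,0,0)$ gives all of $2^8\Z$ for the other two groups. Finally, a prime $p\equiv3\bmod4$ equals $\sum v_j^2$ with $v\equiv(0,1,1,1)\bmod2$, and $u=(2k,2k-1,2k-1,2k-1)$ then gives $(8k-3)p^2$ for $Q_8$.
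\end{proof}

\section{Proof of Theorem \ref{tA4}}

We show that
\begin{equation}\label{a4}
\cS(A_4)=\{LK^3: L,K\in\Z,\ \nu_3(L)\ne1,\ K\equiv L\bmod4\}.
\end{equation}
This suffices. Such an $n$ has $\beta\ne1$, and it has $n\equiv1\bmod4$, $\alpha=4$ or $\alpha\ge8$ according as $\nu_2(L)$ is $0$, $1$ or larger. In the other direction we take $(L,K)=(n,1)$, $(n/8,2)$ or $(n/64,4)$.

Write $F=f_0+f_1\sigma+f_2\sigma^2$, with $\sigma$ a $3$-cycle and the $f_j$ in the group ring of the normal subgroup $\Z_2^2$. Let $a,b,c$ be the values $\ell_0(f_j)$. The linear characters contribute $L=\Gamma(a,b,c)$. As $3$ divides both or neither of $a+b+c$ and $N(a+b\om+c\om^2)$, we have $\nu_3(L)\ne1$.

The representation of degree $3$ sends $\sigma$ to a cyclic permutation matrix $P$, and $f_j$ to $\operatorname{diag}(\ell_1(f_j),\ell_2(f_j),\ell_3(f_j))$. It contributes $K^3$, where $K$ is the determinant of the image $X$ of $F$. By admissibility, the possible images for given $a,b,c$ are
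\[ X=(aI+bP+cP^2)+2E, \]
where $E$ is any integer matrix with an even sum along each of its three wrapped diagonals (the supports of $I,P,P^2$). The circulant $aI+bP+cP^2$ has determinant $L$, and its cofactors are constant along these diagonals. Hence $K\equiv L\bmod4$.

Conversely, \eqref{values} expresses any $L$ with $\nu_3(L)\ne1$ as $\Gamma(a,b,c)$ with $a^2-bc$ odd. The conditions on $E$ can always be met by adjusting its last row, so we may take the first two rows of $X$ to have entries $0$ and $1$. The upper left $2\times2$ minor of $X$ is congruent to $a^2-bc$ modulo $2$, and so equals $\pm1$. Adding multiples of $4$ to $X_{33}$ now gives every $K\equiv L\bmod4$. \qed

\section{Proofs for Section \ref{s12}}

We shall use the congruence
\begin{equation}\label{norm4}
N(1+2B)\equiv1+2B+2B^2\bmod4\qquad(B\in R),
\end{equation}
and the fact that the six units of $R$ are distinct modulo $4$.

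\begin{lemma}\label{primes}
\begin{enumerate}
\item[(a)] A prime $p\equiv7\bmod12$ equals $N(\pi)$ for some $\pi\in R$ with $\pi\equiv\theta\bmod4$ and $\pi\equiv1\bmod\theta$.
\item[(b)] A prime $p\equiv1\bmod12$ equals $N(\pi)$ for some $\pi=C^2+D^2$ with $C,D\in R$ and $(C,D)\equiv(1,0)\bmod2$, so that $\pi\equiv1\bmod4$. If $p\in\cP_1$ then $\theta\nmid CD$ and $\pi\equiv-1\bmod\theta$. If $p\in\cP_2$ then $\pi\equiv1\bmod\theta$.
\item[(c)] If $N(W)$ is prime to $6$ and has no special prime factor, then $W$ is congruent to a unit of $R$ modulo $4\theta$.
\item[(d)] A norm from $R$ that is prime to $3$ and is $3\bmod4$ has a prime factor $7\bmod12$. A sum of two squares whose odd part is $2\bmod3$ has a prime factor $5\bmod12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\pi$ of norm $p$, and multiply it by a unit to make it $1\bmod2\theta$. As $p\equiv3\bmod4$, we have $\pi\not\equiv\pm1\bmod4$. So $\pi$ is $1+2\om$ or $1+2\om^2\bmod4$, and $\pi$ or $\bar\pi$ will do.

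(b) The prime $p$ splits completely in $R[i]$, so it is the norm $N(C^2+D^2)$ of some $C+Di$. As $p$ is odd, the residues $C_0,D_0\in\{0,1,\om,\om^2\}$ of $C,D$ modulo $2$ are distinct. Hence $C_0^2+D_0^2$ is a unit, and so is $C_0+D_0i$. Dividing by the latter gives $(C,D)\equiv(1,0)\bmod2$. Now $p=x^2+y^2$, where
\[ x+yi=(C+Di)(\bar C+\bar Di),\qquad y=C\bar D+\bar CD\equiv2CD\bmod\theta, \]
and $y$ is even. So $p\in\cP_2$ exactly when $\theta\mid CD$. Since $\theta$ cannot divide both $C$ and $D$, the residue of $\pi$ is as claimed.

(c) Up to a unit, $W$ is a product of rational primes $p\equiv-1\bmod12$ and of elements $\pi,\bar\pi$ from (b) with $p\in\cP_2$. All of these are $\pm1\bmod4\theta$.

(d) Some prime $p>3$ with $p\equiv3\bmod4$, respectively $p\equiv2\bmod3$, occurs to an odd power. It must split in $R$, respectively in $\Z[i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t62}]
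By Lemma \ref{glue}, the determinants for $\Z_3\times\Z_2^2$ are the numbers $UN(W)$ with $U=\Delta(u)$ and $W=\Delta(v)$, where $u\in\Z^4$, $v\in R^4$ and $u\equiv v\bmod\theta$. Thus $U\in T$ and $U\equiv W\bmod\theta$. If the $\ell_j(v)$ are even then $16\mid W$. Otherwise we multiply $v$ by a power of $\om$ to make them $1\bmod2$, and then $W\equiv1\bmod4$ by \eqref{prod}.

Conversely, let $U,W$ be as in \eqref{closed}. The admissible quadruples
\[ (4k+1,1,1,1),\quad(4k+2,2,2,2),\quad(4k,4,2,2),\quad(4k,2,2\om,2\om^2) \]
have products $4k+1$, $16(2k+1)$, $64k$ and $32k$. One of the first three, with $k\in\Z$, has product $U$. After $W$ is multiplied by a power of $\om$, one of the four, with $k\in R$, has product $W$. In both quadruples the last three entries are $\pm1\bmod\theta$. Changing the signs of $\ell_0$ and one other entry preserves admissibility and the product, so we can make the two quadruples agree modulo $\theta$ in their last three entries. The first entries then agree as well, because $U\equiv W\bmod\theta$. As $2$ is invertible modulo $\theta$, the corresponding $u$ and $v$ are congruent. This proves \eqref{closed}.

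It remains to read off the list. In \eqref{closed}, $N(W)$ is $1\bmod4$ or a multiple of $2^8$, and $3$ divides both or neither of $U$ and $N(W)$. Hence $n\in T$ and $\beta\ne1$. We fix such an $n$ and ask which $W$ can be used.

\medskip\noindent
\textbf{Case (a): $W\equiv1\bmod4$.} If $N(W)\mid n$ then $U=n/N(W)$ automatically lies in $T$. Thus $W=1$ and $W=-3$ give (i), which leaves the $n$ with $\beta=2$ or $n\equiv2\bmod3$.

If $\beta=2$ we need $\nu_3(N(W))=1$, and Lemma \ref{primes}(d) applied to $N(W/\theta)$ forces (ii). When (ii) holds, we take $W=\theta\pi$ with $\pi$ from Lemma \ref{primes}(a).

If $n\equiv2\bmod3$ we need $W\equiv-1\bmod\theta$. In the three cases of (iii), Lemma \ref{primes} supplies $W=\pi$, $W=p$ and $W=-\pi_1\bar\pi_2$. If (iii) fails, then $N(W)$ has no prime factor in $\cP_1$ or $5\bmod12$. It has at most one that is $7\bmod12$, counted with multiplicity, and hence none, as $N(W)\equiv1\bmod4$. So $W$ is congruent to a unit modulo $4\theta$. This unit is $1\bmod 4$, so it equals $1$, contrary to $W\equiv-1\bmod\theta$.

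\medskip\noindent
\textbf{Case (b): $16\mid W$.} We may suppose that $\beta\in\{0,2\}$. The sign of $W$ is now free, so the congruence only requires $3$ to divide both or neither of $U$ and $N(W)$. We therefore need
\[ 2^{\alpha-8}3^{\beta/2}m=Ue,\qquad U\in T,\quad e\text{ a norm prime to }3. \]
Since $\nu_2(e)$ is even, this requires $\alpha\in\{8,10,12\}$ or $\alpha\ge14$. Under (iv) we take $e=1$. For $\alpha=8$ or $10$ the integer $U$ must be odd, so we need a norm $e'\mid m$ with $e'\equiv3^{\beta/2}m\bmod4$. By Lemma \ref{primes}(a) and (d), one exists exactly when (v) holds.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tQ} and \ref{t12}]
Both groups are generated by $t,y$ with $t^3=y^4=1$, where $yty^{-1}=t$ for $\Z_{12}$ and $yty^{-1}=t^{-1}$ for $Q_{12}$. We apply Lemma \ref{glue} with $g_j=y^j$, and replace each of its vectors $(x_0,x_1,x_2,x_3)$ by $(x_0+x_2,x_1+x_3,x_0-x_2,x_1-x_3)$. This gives all pairs
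\[ u=(a,b,c,d)\in\Z^4,\qquad v=(A,B,C,D)\in R^4 \]
that are congruent modulo $\theta$ and \emph{balanced}, meaning that $(a,b)\equiv(c,d)$ and $(A,B)\equiv(C,D)\bmod2$. The two representations of $Q_{12}$ of degree $2$ send $F$ to
$\left(\begin{smallmatrix}A&B\\ \bar B&\bar A\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}C&D\\ -\bar D&\bar C\end{smallmatrix}\right)$.
So for both groups $M(F)=UV$, where
\[ U=U_1U_2,\qquad U_1=a^2-b^2,\qquad U_2=c^2+d^2,\qquad V=N(W_1W_2), \]
\[ (W_1,W_2)=\begin{cases}(A^2-B^2,\ C^2+D^2)&\text{for }\Z_{12},\\ (N(A)-N(B),\ N(C)+N(D))&\text{for }Q_{12}.\end{cases} \]
Changing the sign of an entry affects neither these quantities nor balance. Hence \emph{$UV$ is a determinant whenever $u$ and $v$ are balanced and have their multiples of $\theta$ in the same positions.}

\medskip\noindent
\textbf{Step 1: the listed values occur.} Each row below is such a pair, for any $k\in\Z$.
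\[
\begin{array}{l|l|l|c|l}
\text{group}&u&v&V&UV\\ \hline
\text{both}&(0,1,0,1)&(0,1,0,1)&1&-1\\
\text{both}&(6k+1,6k,1,0)&(1,0,1,0)&1&12k+1\\
\Z_{12}&(6k+4,6k+3,0,1)&(1,0,\theta,2)&1&12k+7\\
Q_{12}&(6k+4,6k+3,0,1)&(2,\theta,0,1)&1&12k+7\\
\text{both}&(6k+5,6k+4,1,0)&(1,2,1,0)&9&3^3(4k+3)\\
\text{both}&(2,0,2,0)&(1,0,1,0)&1&2^4\\
\text{both}&(6k+4,6k,2,0)&(1,0,1,0)&1&2^6(3k+1)\\ \hline
\Z_{12}&(6k+1,6k-1,1,1)&(1,\om,1,\om)&3&2^43^2k\\
Q_{12}&(2,0,6k,6k)&(1,0,\theta,0)&9&2^53^4k^2
\end{array}
\]
Products of values from the upper part give every $n$ with $\alpha\ne1,2,3,5$ and $\beta\ne1,2$. The lower part adds $\alpha\ge4$, $\beta\ge2$ for $\Z_{12}$. With $k=1,3$ and multiplication it adds $\alpha=5$, $\beta\in\{4,6,7,8,\dots\}$ for $Q_{12}$. By multiplicativity, only the following values are still needed.

\smallskip
\emph{For $p\equiv5\bmod12$: $32p$ for both groups, and $9p$ for $\Z_{12}$.} Write $2p=r^2+s^2$ with $3\mid s$, and pair $(2,0,2r,2s)$ with $(1,0,1,0)$. Write $p=c^2+d^2$ with $c$ even, so that $3\nmid cd$, and pair $(2,1,c,d)$ with $(1,\om,1,\om)$.

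\smallskip
\emph{For $p\equiv5\bmod6$: $32p^2$ for $Q_{12}$.} As $p$ has the form $x^2+y^2+3z^2+3w^2$, it equals $N(C)+N(D)$ for some $C,D\in R$. Here $\theta\nmid CD$, since $p\equiv2\bmod3$. Exactly one of $C,D$ is odd, so we may take $(C,D)\equiv(1,0)\bmod2$. Pair $(2,0,2,2)$ with $(1,0,C,D)$.

\smallskip
\emph{For $p\equiv7\bmod12$ or $p\in\cP_1$: $32p$ and $9p$ for $\Z_{12}$.} In the notation of Lemma \ref{primes}(a) or (b) respectively, take
\[ v=\left(\tfrac{\pi+1}2,\tfrac{\pi-1}2,\om^2,\om\right)\qquad\text{or}\qquad v=(1,0,C,D). \]
This $v=(A,B,C,D)$ is balanced, has $V=p$, and has $B$ as its only multiple of $\theta$. Paired with $(2,0,2,2)$ it gives $32p$. Next choose the sign of $D$ so that $D\equiv-C\bmod\theta$, and pass to the balanced quadruple
\[ (A+\om B,\ B+\om A,\ C-\om D,\ D+\om C). \]
This multiplies $W_1$ by $1-\om^2$ and $W_2$ by $1+\om^2$, so now $V=3p$. Only the last entry is a multiple of $\theta$, and pairing with $(1,2,1,0)$ gives $-9p$.

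\medskip\noindent
\textbf{Step 2: the powers of $2$ and $3$.} From here on $n=UV$ is any nonzero determinant. We have
\[ U_1\equiv W_1\bmod\theta,\qquad U_2\equiv W_2\bmod\theta,\qquad W_1\equiv W_2\bmod2. \]
So $3$ divides both or neither of $U$ and $V$. This gives $\beta\ne1$, and also $\beta\ne2$ for $Q_{12}$, where $V$ is a square.

The valuation $\nu_2(V)$ is even and is not $2$. If $a,b$ have opposite parity then $U$ is odd. If both are odd, then $8\mid U_1$ and $\nu_2(U_2)=1$. If both are even, then $4$ divides $U_1$ and $U_2$, and $\nu_2(U_1)\ne3$. Hence $\alpha\ne1,2,3$, and
\begin{equation}\label{five}
\alpha=5\quad\Longrightarrow\quad V\text{ and }\nu_2(U_2)\text{ are odd}.
\end{equation}

\medskip\noindent
\textbf{Step 3: the exceptional cases for $Q_{12}$.} Let $\alpha=5$. If $3\mid U_2$, then $\nu_3(U_2W_2^2)$ is even and at least $4$, while $\nu_3(U_1W_1^2)$ is $0$ or at least $3$. So $\beta\ne0,3,5$. If $U_2\equiv1\bmod3$, then its odd part is $2\bmod3$ by \eqref{five}, so it has a prime factor $5\bmod12$. If $U_2\equiv2\bmod3$, then the positive integer $W_2$ is $5\bmod6$. It therefore has a prime factor $p\equiv5\bmod6$, and $p^2\mid n$.

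\medskip\noindent
\textbf{Step 4: the exceptional cases for $\Z_{12}$.} Suppose that $(\alpha,\beta)=(0,2)$ or $(5,0)$ and that $n$ has no special prime factor. Then $V$ is odd. Also $3\nmid U_2$, as otherwise $9\mid U_2$ and $3\mid V$. Hence $\theta\nmid W_2$ and $\nu_3(N(W_1))=\beta/2$. By Lemma \ref{primes}(d) and \eqref{five},
\begin{equation}\label{opposite}
N(W_1)\equiv\varepsilon\bmod4,\qquad U_2\equiv-\varepsilon\bmod3,
\end{equation}
with $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second.

As $W_1$ is odd, we may multiply $v$ by a power of $\om$ to get $A\equiv1+B\bmod2$. A square modulo $4$ depends only on its root modulo $2$, so $W_1\equiv1+2B\bmod4$, and by \eqref{norm4}
\[ W_2\equiv(1+B)^2+B^2\equiv N(W_1)\equiv\varepsilon\bmod4. \]
By Lemma \ref{primes}(c), $W_2$ is congruent to a unit modulo $4\theta$, and this unit must be $\varepsilon$. Thus $U_2\equiv W_2\equiv\varepsilon\bmod\theta$, contradicting \eqref{opposite}.
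\end{proof}

\section{Proof of Theorem \ref{t9}}

By Lemma \ref{glue}, the determinants are the numbers $n=\Gamma(u)N(\Gamma(v))$ with $u\in\Z^3$, $v\in R^3$ and $u\equiv v\bmod\theta$. The pair $u=(3k\pm1,3k,3k)$, $v=(\pm1,0,0)$ gives $9k\pm1$. The vector $u=(k,k+1,k-1)$ is congruent to a permutation $v$ of $(0,1,2)$, and this pair gives $9k\cdot9^2=3^6k$.

For an arbitrary pair, cubing gives $\Gamma(v)\equiv\Gamma(u)\bmod3\theta$. Hence the integer $n-\Gamma(u)^3$ is divisible by $3\theta$, and so by $9$. If $3\nmid n$, it follows that $n\equiv\pm1\bmod9$.

If $3\mid n$, regard $F$ as a polynomial in two generators of the group. Then $3\mid F(1,1)$, and the nine linear factors of $n$ satisfy
\[ F(\om^j,\om^k)\equiv(\om-1)(rj+sk)\bmod3 \]
for some integers $r,s$. All nine are divisible by $\theta$. At least three are divisible by $\theta^2$, since a linear form on $\mathbb F_3^2$ has at least three zeros. Therefore $\theta^{12}=3^6$ divides $n$. \qed

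\end{document}
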